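\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\dive}{div}

\title{A short proof of the semiclassical resolvent bounds in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a long range Lipschitz potential on the plane, Shapiro showed that the weighted semiclassical resolvent has norm at most $e^{C/h}$, and at most $C/h$ outside a large disc. We deduce both bounds from one multiplier computation with explicit weights. The resulting Carleman estimate does not degenerate at the origin, so no second estimate is needed there.
\end{abstract}
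\maketitle

\section{Introduction}

Fix an energy $E>0$ and a bounded Lipschitz function $V\colon\mathbb R^2\to\mathbb R$; equivalently, $V$ and its distributional gradient lie in $L^\infty(\mathbb R^2)$. With $\Delta=\partial_1^2+\partial_2^2$, the operator
\begin{equation}\label{P}
P=P_h:=-h^2\Delta+V-E,\qquad h>0,
\end{equation}
is self-adjoint on $L^2=L^2(\mathbb R^2)$ with domain $H^2=H^2(\mathbb R^2)$. This note contains a short, self-contained proof of the following result of Shapiro \cite{sh}. We write $r=|x|$, and $\mathbf 1_{\ge R}$ for the indicator function of $\{r\ge R\}$.

\begin{theorem*}
Let $s>1/2$, and assume there are $c,\delta_0>0$ for which
\begin{equation}\label{V}
V\le c(1+r)^{-\delta_0},\qquad |\nabla V|\le c(1+r)^{-1-\delta_0}
\end{equation}
almost everywhere. Then one can find $C,R,h_0>0$ such that, whenever $\varepsilon>0$ and $0<h\le h_0$,
\begin{gather}
\left\|(1+r)^{-s}(P-i\varepsilon)^{-1}(1+r)^{-s}\right\|_{L^2\to L^2}\le e^{C/h},\label{global}\\
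\left\|(1+r)^{-s}\mathbf 1_{\ge R}(P-i\varepsilon)^{-1}\mathbf 1_{\ge R}(1+r)^{-s}\right\|_{L^2\to L^2}\le C/h.\label{exterior}
\end{gather}
\end{theorem*}

For smooth coefficients, the exponential bound is due to Burq \cite{bu98,bu02} and the exterior bound to Cardoso and Vodev \cite{cv}; see also Rodnianski and Tao \cite{rt}. Exponential growth in \eqref{global} can really occur \cite{ddz}. Datchev \cite{da} proved both bounds for Lipschitz potentials in every dimension $n\ne2$, and Galkowski and Shapiro \cite{gs} refined his result in the same dimensions.

The last two papers work in polar coordinates and conjugate by $r^{(n-1)/2}$. When $n=2$ this creates the negative potential $-h^2/(4r^2)$, and the proofs we know of in that case all combine at least two estimates. Shapiro \cite{sh} uses a weight equal to a multiple of $r^2$ near the origin, and repairs the resulting loss by adding a Carleman estimate with a different center. Vodev \cite{vo} obtains \eqref{global} by joining local Carleman estimates to an exterior one. Obovu \cite{ob} keeps the quadratic weight and controls the solution near the origin with the Mellin transform. The results of \cite{vo} and \cite{ob} also cover obstacles and singular potentials, respectively, which we do not consider.

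Our observation is that a weight equal to $r$ near the origin works in dimension two, with no loss. With this weight, and with $U=r^{1/2}u$, the negative potential enters the polar computation only through the combination
\[
|\partial_rU|^2-\frac{|U|^2}{4r^2}=r|\partial_ru|^2+\frac12\partial_r|u|^2,
\]
in which the pole cancels. We therefore stay in Cartesian coordinates, where it never appears. Two further choices shorten the argument. First, we keep the weight linear on the whole support of the phase, whose derivative can then be an ordinary logarithmic cutoff. Second, we state the Carleman estimate without $\varepsilon$ and without growing weights. It then holds on all of $H^2$ and applies directly to the resolvent.

Several ingredients are borrowed. The plan of using a global Carleman estimate whose phase is constant near infinity is Datchev's \cite{da}, as are the form of inequality \eqref{key} and the use of the imaginary part of $\langle(P-i\varepsilon)v,v\rangle$ to control $\varepsilon\|v\|^2$. Our multiplier is a Cartesian counterpart of the spherical energy in \cite{cv,da}. It is of the classical Rellich--Morawetz type; compare \cite{ml,pv}. The favorable sign that arises when a dilation multiplier meets a radial exponential weight was exploited by Froese and Herbst \cite{fh}. Commutator arguments with exponential weights that include the plane were used for high energy magnetic resolvent bounds in \cite{mps}.

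Below, a prime denotes $\partial_r$, integrals without limits are over $\mathbb R^2$ with respect to $dx$, and $\|\cdot\|$ is the $L^2$ norm. Constants $C$ may depend on $V,E,c,\delta_0,s$, but on nothing else. We put
\[
\delta:=\min\{2s-1,\delta_0,1\},\qquad \kappa:=1+\delta^{-1}.
\]

\section{Construction of the weight and phase functions}

Both functions depend on a single large parameter $R\ge\kappa$. The weight is
\[
w(r):=\int_0^r\min\{1,(R/t)^{1+\delta}\}\,dt,\qquad\text{and we set}\qquad b(r):=\frac{w(r)}r.
\]
Thus $w=r$ and $b=1$ for $r\le R$. For all $r>0$,
\begin{equation}\label{w}
w\le\kappa R,\qquad w'\ge(1+r)^{-2s},\qquad 0<b\le1,\qquad 0\le-b'\le w'.
\end{equation}
The first three properties are immediate. For the last, $-b'=(b-w')/r$ is nonnegative because $w'$ is nonincreasing. It vanishes for $r\le R$, and for $r\ge R$ it is at most $w/r^2\le(R/r)^2\le w'$.

Next, fix $\chi\in C^\infty(\mathbb R;[0,1])$ with $\chi=1$ on $(-\infty,1/2]$ and $\chi=0$ on $[1,\infty)$. The phase is
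\[
\varphi(r):=-\sqrt{2c}\int_r^\infty\chi\Big(\frac{\log t}{\log R}\Big)\,dt.
\]
It satisfies $\varphi'=\sqrt{2c}$ for $r\le\sqrt R$, and
\begin{equation}\label{phi}
0\le\varphi'\le\sqrt{2c},\qquad -\sqrt{2c}\,R\le\varphi\le0,\qquad \varphi=0\ \text{ for }r\ge R.
\end{equation}
Since $\varphi'$ is constant near $r=0$, the function
\[
V_\varphi:=V-(\varphi')^2+h\varphi''
\]
is bounded and Lipschitz on $\mathbb R^2$.

\begin{lemma}\label{weightlemma}
There are $R\ge\kappa$ and $h_0>0$ such that, for $0<h\le h_0$,
\begin{equation}\label{key}
\big(w(E-V_\varphi)\big)'\ge\frac E2w'\qquad\text{almost everywhere.}
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{weightlemma}]
We must show that $(wV_\varphi)'/w'\le E/2$. For $r>R$ we have $V_\varphi=V$ and $w/w'\le\kappa R^{-\delta}r^{1+\delta}$. By \eqref{V} and $\delta\le\delta_0$,
\[
\frac{(wV_\varphi)'}{w'}=V+\frac w{w'}V'\le cr^{-\delta_0}+c\kappa R^{-\delta}r^{\delta-\delta_0}\le c(1+\kappa)R^{-\delta_0}.
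\]
For $r<R$ we have $w=r$, so
\[
\frac{(wV_\varphi)'}{w'}=\big[V+rV'-(\varphi')^2\big]-r\big((\varphi')^2\big)'+h(r\varphi'')'.
\]
By \eqref{V}, $V+rV'\le2c(1+r)^{-\delta_0}$. The bracket is therefore nonpositive for $r\le\sqrt R$, where $(\varphi')^2=2c$, and is at most $2cR^{-\delta_0/2}$ for $r\ge\sqrt R$. The second term is at most $2c\max|(\chi^2)'|/\log R$.

Fix $R$ so large that each of these three upper bounds is at most $E/6$. The function $(r\varphi'')'$ is smooth and supported in $[\sqrt R,R]$, so $h(r\varphi'')'\le E/6$ for all small $h$.
\end{proof}

From now on $R$ and $h_0$ are as in Lemma \ref{weightlemma}, with $h_0$ decreased if necessary so that $h_0^2\le\min\{1,E/2\}$.

\section{Proof of the Carleman estimate}

We use the pointwise notation
\[
|v|_h:=|v|+|h\nabla v|,\qquad \mu:=(1+r)^{-s}e^{\varphi/h}.
\]

\begin{lemma}\label{carlemanlemma}
For every $v\in H^2$ and $0<h\le h_0$,
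\begin{equation}\label{carleman}
\int\mu^2|v|_h^2\le\frac Ch\int e^{2\varphi/h}\,|Pv|\,|v|_h.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{carlemanlemma}]
Both sides are continuous on $H^2$, so we may take $v\in C_0^\infty(\mathbb R^2)$. Put
\[
u:=e^{\varphi/h}v,\qquad A:=x\cdot\nabla+\tfrac12=r\partial_r+\tfrac12.
\]
Because $\Delta\varphi=\varphi''+\varphi'/r$, for $x\ne0$ we have
\begin{equation}\label{conj}
e^{\varphi/h}Pv=-h^2\Delta u+\frac{2h\varphi'}rAu+(V_\varphi-E)u.
\end{equation}
We will multiply \eqref{conj} by $2b\overline{Au}$, take the real part, and integrate. Besides Green's formula, we need only the identity
\begin{equation}\label{parts}
2\real\int q\,g\,\overline{Ag}=-\int(rq)'|g|^2,\qquad g\in\{u,\partial_1u,\partial_2u\},
\end{equation}
for real Lipschitz $q$. It follows from $2q\real(g\overline{Ag})+(rq)'|g|^2=\dive(q|g|^2x)$.

The origin contributes nothing to these integrations by parts. Indeed, $u$ has compact support and is smooth for $x\ne0$, with $u$ and $\nabla u$ bounded and $\nabla^2u=O(1/r)$ for each fixed $h$. So every integrand below is integrable, and the bounded vector fields $q|g|^2x$ and $b\overline{Au}\,\nabla u$ have flux $O(\rho)$ through the circle $r=\rho$ as $\rho\to0$.

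The middle term of \eqref{conj} contributes $4h\int r^{-1}\varphi'b|Au|^2$, which is nonnegative. For the last term, \eqref{parts} with $q=b(V_\varphi-E)$ and Lemma \ref{weightlemma} give
\[
2\real\int b(V_\varphi-E)u\,\overline{Au}=\int\big(w(E-V_\varphi)\big)'|u|^2\ge\frac E2\int w'|u|^2.
\]
For the first term, we apply Green's formula together with $\nabla Au=A\nabla u+\nabla u$, and then \eqref{parts} with $q=b$:
\[\begin{split}
-2\real\int b\,\Delta u\,\overline{Au}
&=2\real\int\Big(b\,\nabla u\cdot\overline{A\nabla u}+b|\nabla u|^2+b'u'\,\overline{Au}\Big)\\
&=\int\Big((2b-w')|\nabla u|^2+2rb'|u'|^2+b'\real(u'\bar u)\Big)\\
&\ge\int w'\big(|\nabla u|^2-|u||\nabla u|\big).
\end{split}\]
The last line uses $|u'|\le|\nabla u|$, $0\le-b'\le w'$, and $b+rb'=w'$. Adding the three contributions and recalling that $h^2\le E/2$, we find
\begin{equation}\label{sum}
\begin{split}
2\real\int e^{\varphi/h}(Pv)\,b\,\overline{Au}
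&\ge\int w'\Big(|h\nabla u|^2-h|u||h\nabla u|+\frac E2|u|^2\Big)\\
&\ge\int w'\Big(\frac12|h\nabla u|^2+\frac E4|u|^2\Big).
\end{split}
\end{equation}
By \eqref{w}, we have $w'\ge(1+r)^{-2s}$ and $|bAu|\le w|\nabla u|+|u|\le Ch^{-1}|u|_h$. Moreover, $|u|_h$ and $e^{\varphi/h}|v|_h$ are within a factor $1+\sqrt{2c}$ of each other, because $h\nabla u=e^{\varphi/h}(h\nabla v+v\nabla\varphi)$. Hence \eqref{sum} implies \eqref{carleman}.
\end{proof}

\section{Proof of the theorem}

\begin{proof}[Proof of Theorem]
It is enough to show that
\begin{equation}\label{both}
\left\|\mu(P-i\varepsilon)^{-1}\mu\right\|_{L^2\to L^2}\le C/h,\qquad \varepsilon>0,\quad 0<h\le h_0.
\end{equation}
Indeed, \eqref{exterior} then follows because $\varphi=0$ for $r\ge R$. By the lower bound on $\varphi$ in \eqref{phi}, the norm in \eqref{global} is at most $Ch^{-1}e^{2\sqrt{2c}R/h}$, which gives \eqref{global} with a larger $C$.

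If $\varepsilon>1$, then \eqref{both} holds because $\mu\le1$ and the resolvent has norm at most $1/\varepsilon$. So let $0<\varepsilon\le1$ and $f\in L^2$, and put
\[
v:=(P-i\varepsilon)^{-1}\mu f\in H^2,\qquad I:=\int\mu|f|\,|v|_h.
\]
The imaginary and real parts of the identity
\[
\|h\nabla v\|^2+\int(V-E-i\varepsilon)|v|^2=\int\mu f\bar v
\]
give $\varepsilon\|v\|^2\le I$ and $\|h\nabla v\|^2\le I+C\|v\|^2$. Therefore $\varepsilon\int|v|_h^2\le CI$. Now apply Lemma \ref{carlemanlemma}, using $\varphi\le0$ and $|Pv|\le\mu|f|+\varepsilon|v|_h$:
\[
\big\|\mu|v|_h\big\|^2\le\frac Ch\Big(I+\varepsilon\int|v|_h^2\Big)\le\frac ChI\le\frac Ch\|f\|\,\big\|\mu|v|_h\big\|.
\]
The left side is finite, so $\|\mu v\|\le\big\|\mu|v|_h\big\|\le Ch^{-1}\|f\|$. This is \eqref{both}.
\end{proof}

\begin{remark*}
The decay of $\nabla V$ was used only through the one-sided bound $V'\le c(1+r)^{-1-\delta_0}$. The proof also applies in $\mathbb R^n$ for $n\ge3$, with $A=r\partial_r+(n-1)/2$. Formulas \eqref{conj} and \eqref{parts} are unchanged, and the term $b'\real(u'\bar u)$ acquires a factor $n-1$, which is absorbed by decreasing $h_0$.
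\end{remark*}

\begin{thebibliography}{MPS20}

\bibitem[Bu98]{bu98} N. Burq, \emph{D\'ecroissance de l'\'energie locale de l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au voisinage du r\'eel}, Acta Math. \textbf{180} (1998), 1--29.

\bibitem[Bu02]{bu02} N. Burq, \emph{Lower bounds for shape resonances widths of long range Schr\"odinger operators}, Amer. J. Math. \textbf{124} (2002), 677--735.

\bibitem[CV02]{cv} F. Cardoso and G. Vodev, \emph{Uniform estimates of the resolvent of the Laplace--Beltrami operator on infinite volume Riemannian manifolds. II}, Ann. Henri Poincar\'e \textbf{3} (2002), 673--691.

\bibitem[Da14]{da} K. Datchev, \emph{Quantitative limiting absorption principle in the semiclassical limit}, Geom. Funct. Anal. \textbf{24} (2014), 740--747.

\bibitem[DDZ15]{ddz} K. Datchev, S. Dyatlov, and M. Zworski, \emph{Resonances and lower resolvent bounds}, J. Spectr. Theory \textbf{5} (2015), 599--615.

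\bibitem[FH82]{fh} R. Froese and I. Herbst, \emph{Exponential bounds and absence of positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys. \textbf{87} (1982), 429--447.

\bibitem[GS20]{gs} J. Galkowski and J. Shapiro, \emph{Semiclassical resolvent bounds for long range Lipschitz potentials}, arXiv:2010.01166.

\bibitem[MPS19]{mps} C. J. Mero\~no, L. Potenciano-Machado, and M. Salo, \emph{Resolvent estimates for the magnetic Schr\"odinger operator in dimension $n\ge2$}, arXiv:1904.00693.

\bibitem[ML68]{ml} C. S. Morawetz and D. Ludwig, \emph{An inequality for the reduced wave operator and the justification of geometrical optics}, Comm. Pure Appl. Math. \textbf{21} (1968), 187--203.

\bibitem[Ob24]{ob} D. Obovu, \emph{Resolvent bounds for Lipschitz potentials in dimension two and higher with singularities at the origin}, J. Spectr. Theory \textbf{14} (2024), 163--183.

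\bibitem[PV99]{pv} B. Perthame and L. Vega, \emph{Morrey--Campanato estimates for Helmholtz equations}, J. Funct. Anal. \textbf{164} (1999), 340--355.

\bibitem[RT15]{rt} I. Rodnianski and T. Tao, \emph{Effective limiting absorption principles, and applications}, Comm. Math. Phys. \textbf{333} (2015), 1--95.

\bibitem[Sh19]{sh} J. Shapiro, \emph{Semiclassical resolvent bounds in dimension two}, Proc. Amer. Math. Soc. \textbf{147} (2019), 1999--2008; arXiv:1604.03852.

\bibitem[Vo20]{vo} G. Vodev, \emph{Semiclassical resolvent estimates for H\"older potentials}, Pure Appl. Anal. \textbf{2} (2020), 841--860.

\end{thebibliography}

\end{document}
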